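\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hor}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title{The index of symmetry and the O'Neill tensor}
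\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez on the index of symmetry of homogeneous spaces diffeomorphic to compact rank-one symmetric spaces. All the relevant fibrations are treated by one linear criterion, which comes from the invariance of the O'Neill tensor. No isometry group has to be determined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Killing field $X$ on a Riemannian manifold $M$ is an \emph{infinitesimal transvection} at $p$ if $(\nabla X)_p=0$. The values at $p$ of these fields form a subspace $\g{s}_p\subset T_pM$, and a complete manifold is symmetric exactly when $\g{s}=TM$. Olmos, Reggiani and Tamaru~\cite{ORT} called $\g{s}$ the \emph{distribution of symmetry} and introduced the \emph{index of symmetry}
\[
i_{\g{s}}(M)=\min_{p\in M}\dim\g{s}_p .
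\]
They computed it for compact naturally reductive spaces. Later work deals with K\"ahler flag manifolds~\cite{Podesta} and with spaces of small coindex~\cite{BOR}.

We consider here the manifolds underlying the simply connected compact rank-one symmetric spaces (CROSSes). By the classification in~\cite{Ziller}, every non-symmetric homogeneous metric on such a manifold is homothetic to one of
\[
\s{S}^n_{\F,\tau}\quad(\F\in\{\C,\HH,\OO\}),\qquad \s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}\quad(\tau_1\ge\tau_2\ge\tau_3),\qquad \C\s{P}^{2n+1}_\tau .
\]
These are obtained from the standard metrics by rescaling along the fibers of the Hopf and twistor fibrations, see~\S\ref{subsec:cross}. Their index of symmetry was found by Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez~\cite[Theorem~A]{CORV}. The aim of this article is to give a simpler proof of their result.

\begin{TheoremA}
Let $M$ be a non-symmetric homogeneous Riemannian manifold diffeomorphic to a simply connected CROSS.
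\begin{itemize}
\item For $M=\s{S}^n_{\F,\tau}$,
\[
i_{\g{s}}(M)=\begin{cases}
1&\text{if $\F=\C$,}\\
3&\text{if $\F=\HH$ and $\tau=\frac12$,}\\
7&\text{if $\F=\OO$ and $\tau=\frac12$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item For $M=\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}$ with $n\ge1$,
\[
i_{\g{s}}(M)=\begin{cases}
1&\text{if $\tau_1=\tau_2+\tau_3=1$,}\\
1&\text{if exactly two of the $\tau_i$ coincide, and their value is $\frac12$ or $1$,}\\
3&\text{if $\tau_1=\tau_2=\tau_3=\frac12$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item For $M=\s{S}^3_{\tau_1,\tau_2,\tau_3}$, the index is $1$ if $\tau_1=\tau_2+\tau_3$ or two of the $\tau_i$ coincide, and $0$ otherwise.
\item For $M=\C\s{P}^{2n+1}_\tau$, the index is $0$.
\end{itemize}
\end{TheoremA}

This statement differs from the one printed in the introduction of~\cite{CORV} in two respects. First, for distinct $\tau_i$ the condition printed there is just $\tau_1=\tau_2+\tau_3$. For $n\ge1$ one also needs $\tau_1=1$, and this is what is stated and proved in the body of that paper~\cite[Theorem~4.3]{CORV}. For example, $\s{S}^7_{3,2,1}$ has index~$0$. Second, we list $\s{S}^3$ separately, because it follows a different rule. That case was known earlier~\cite[\S7]{BOR}, and we reprove it in a few lines.

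The difficulty in computing $\g{s}$ on $M=\s{G}/\s{H}$ is that a transvection need not be induced by~$\s{G}$. For this reason the proof in~\cite{CORV} starts from the full isometry groups, which are derived from the classification of transitive actions. It then combines a structure theorem for the leaves of symmetry, extension results for transvections of a fiber, the theorem of~\cite{ORT} on naturally reductive spaces, and the three-dimensional case, with a separate argument for each isometry group.

We use instead that $\g{s}$ is itself preserved by all isometries. If $\g{s}\neq0$, this forces every Killing field to preserve the fibration, once the complex Hopf-Berger spheres are viewed as circle bundles. Killing fields then preserve the O'Neill tensor. Since the base is symmetric, this tensor is a component of the Lie bracket, and the Jacobi identity turns its invariance into a linear condition that characterizes $\g{s}$ (Proposition~\ref{prop:criterion}). Apart from the list of metrics above, the proof uses only textbook facts on homogeneous spaces.

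Several ingredients come from earlier work. The operators $N_v$ below go back to Nomizu~\cite{Nomizu} and Kostant~\cite{Kostant}. The integrability of $\g{s}$ is proved in~\cite[\S3]{ORT}, where its invariance under Killing fields is also exploited. The construction of transvections by rescaling a normal metric along a symmetric fiber is in~\cite[\S6]{ORT}. For canonical variations, formula~\eqref{eq:horizontal} and the role of the factor~$2$ are in~\cite[Propositions~3.7 and~3.8]{CORV}. Our contribution is the converse part of Proposition~\ref{prop:criterion}, which applies to arbitrary Killing fields, together with Lemma~\ref{lem:line}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation, gives three elementary properties of~$\g{s}$, and describes the metrics. Section~\ref{sec:fibrations} contains the criterion and its consequence for two isotropy summands. Theorem~A is proved in Section~\ref{sec:cross}.

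\section{Preliminaries}\label{sec:prelim}

\subsection{Killing fields on homogeneous spaces}
Let $M=\s{G}/\s{H}$, with $\s{G}$ and $\s{H}$ compact and connected, and let $o=e\s{H}$. Fix an $\Ad(\s{G})$--invariant inner product $b$ on $\g{g}$ and put $\g{m}=\g{h}^\perp$. We write $v^*$ for the vector field induced by $v\in\g{g}$, and identify $\g{m}$ with $T_oM$ by $v\mapsto v^*_o$. A $\s{G}$--invariant metric $g$ is given at $o$ by $\langle z,w\rangle=b(Pz,w)$, where $P$ is a positive $\s{H}$--equivariant endomorphism of $\g{m}$.

For $v\in\g{m}$, consider the skew-symmetric endomorphism $N_v=(\nabla v^*)_o$ of $(\g{m},\langle\cdot,\cdot\rangle)$. The Koszul formula for Killing fields (cf.~\cite[Chapter~X]{KN}) reads
\[
2\langle N_vz,w\rangle=\langle[v,z]_{\g{m}},w\rangle+\langle[w,v]_{\g{m}},z\rangle+\langle[w,z]_{\g{m}},v\rangle ,
\]
where subscripts denote $b$--orthogonal projections. By the invariance of $b$, this is equivalent to
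\begin{equation}\label{eq:N}
2PN_vz=P[v,z]_{\g{m}}+[v,Pz]_{\g{m}}-[Pv,z]_{\g{m}}\qquad\text{for $v,z\in\g{m}$.}
\end{equation}

\subsection{The index of symmetry}
Let $\s{I}=\Isom^0(M)$. The distribution $\g{s}$ is $\s{I}$--invariant by its definition. In particular, $\g{s}_o$ is an $\s{H}$--submodule of $\g{m}$ and $i_{\g{s}}(M)=\dim\g{s}_o$.

\begin{lemma}\label{lem:basic}
Let $v\in\g{m}$.
\begin{enumerate}[{\rm(i)}]
\item If $v\in\g{s}_o$, then $N_v$, acting as a derivation, annihilates the value at $o$ of every $\s{I}$--invariant tensor field.
\item The subspace $\g{h}\oplus\g{s}_o$ is a subalgebra of $\g{g}$.
\item If $N_v=\ad(y)|_{\g{m}}$ for some $y\in\g{m}$ with $[y,\g{h}]=0$, then $v\in\g{s}_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Killing field $X$ is a transvection at $o$ with $X_o=v$ if and only if $Y=v^*-X$ satisfies $Y_o=0$ and $(\nabla Y)_o=N_v$. Hence $v\in\g{s}_o$ if and only if some one-parameter group of isometries fixes $o$ and has differential $e^{tN_v}$ there. This gives~(i).

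It also shows that $N_v\g{s}_o\subset\g{s}_o$ for $v\in\g{s}_o$. Since $[v,w]_{\g{m}}=N_vw-N_wv$ by~\eqref{eq:N}, we obtain~(ii).

For (iii), note that $\Exp(ty)$ centralizes $\s{H}$. So conjugation by $\Exp(ty)$ induces a diffeomorphism of $\s{G}/\s{H}$ that fixes $o$ and normalizes the $\s{G}$--action. Its differential at $o$ is the orthogonal map $e^{tN_v}$, so it is an isometry.
\end{proof}

\subsection{The homogeneous spaces diffeomorphic to CROSSes}\label{subsec:cross}
The Hopf-Berger sphere $\s{S}^n_{\F,\tau}$ is the unit sphere with its metric multiplied by $\tau>0$ along the fibers of the Hopf fibration over~$\F$. Doing the same to the Fubini--Study metric along the fibers of $\C\s{P}^{2n+1}\to\HH\s{P}^n$ gives $\C\s{P}^{2n+1}_\tau$. Finally, let $e_1,e_2,e_3$ be an orthonormal basis of $\operatorname{Im}\HH$. Then $\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}$ is the unit sphere of $\HH^{n+1}$ with its metric multiplied by $\tau_i>0$ along the field $p\mapsto pe_i$. Thus $\s{S}^{4n+3}_{\HH,\tau}=\s{S}^{4n+3}_{\tau,\tau,\tau}$, and if two of the $\tau_i$ equal $1$ we get a sphere $\s{S}^{4n+3}_{\C,\tau}$.

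Each of these fibrations has the form $\s{G}/\s{H}\to\s{G}/\s{K}$. We split $\g{m}=\g{m}_1\oplus\g{m}_2$, where $\g{m}_1=\g{k}\cap\g{m}$ is vertical and $\g{m}_2=\g{k}^\perp$ is horizontal, and we scale $b$ so that $P=\Id$ on $\g{m}_2$. Leaving $\s{S}^3$ aside, the data are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|c|c|}
\hline
\hfil M&\s{G}&\s{K}&\s{H}&\dim\g{m}_1&\dim\g{m}_2&P|_{\g{m}_1}\\ \hline
\s{S}^{2n+1}_{\C,\tau},\ n\ge2&\s{SU}_{n+1}&\s{U}_n&\s{SU}_n&1&2n&\text{a scalar}\\
\s{S}^{15}_{\OO,\tau}&\s{Spin}_9&\s{Spin}_8&\s{Spin}_7&7&8&4\tau\\
\C\s{P}^{2n+1}_\tau,\ n\ge1&\s{Sp}_{n+1}&\s{Sp}_n\times\s{Sp}_1&\s{Sp}_n\times\s{U}_1&2&4n&2\tau\\
\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3},\ n\ge1&\s{Sp}_{n+1}&\s{Sp}_n\times\s{Sp}_1&\s{Sp}_n&3&4n&e_i\mapsto2\tau_ie_i\\ \hline
\end{array}
\]
In every row $\s{H}$ is transitive on the unit sphere of $\g{m}_2$. In the second and third rows $(\g{k},\g{h})$ is a symmetric pair for the round fiber $\s{S}^7$ or $\s{S}^2$, so $\g{m}_1$ is irreducible and $[\g{m}_1,\g{m}_1]\subset\g{h}$.

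Let us check the last column. For $\s{Sp}_{n+1}$, take $b(z,w)=-\frac12\operatorname{Re}\tr(zw)$ and let $o$ be the last basis vector of $\HH^{n+1}$. Then $|zo|^2$ equals $b(z,z)$ on $\g{m}_2$ and $2b(z,z)$ on $\g{sp}_1=\operatorname{Im}\HH$. This gives the fourth row, and also the third, since the Fubini--Study metric is the quotient of the round one.

The algebra $\g{spin}_9$ is spanned by the products $\gamma_r\gamma_s$, $r<s$, of anticommuting symmetric involutions $\gamma_0,\dots,\gamma_8$ of $\R^{16}$. These products are orthonormal for $b(z,w)=-\frac1{16}\tr(zw)$, and each of them preserves lengths. If $\gamma_0o=o$, the $8$ products involving $\gamma_0$ span $\g{m}_2$ and the other $28$ span $\g{k}$. So the round metric is $b$ on $\g{m}_2$ and $cb$ on $\g{m}_1$, and the trace of $z\mapsto|zo|^2$ over $\g{k}$ gives $7c=28$.

\section{The index of symmetry and fibrations over symmetric spaces}\label{sec:fibrations}

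In this section $\s{H}<\s{K}<\s{G}$ are compact connected groups, $\s{G}$ is simple, and $(\s{G},\s{K})$ is a symmetric pair. We assume that the $\s{H}$--module $\g{m}_2$ is irreducible and is not equivalent to a submodule of~$\g{m}_1$, and we normalize $P=\Id$ on $\g{m}_2$. All four rows of the table qualify, since there $\dim\g{m}_1<\dim\g{m}_2$. We denote the vertical and horizontal distributions by $\V$ and $\Hor=\V^\perp$. As $\g{m}_2+[\g{m}_2,\g{m}_2]$ is an ideal of $\g{g}$, we have
\begin{equation}\label{eq:generate}
[\g{m}_2,\g{m}_2]=\g{k}.
\end{equation}

\begin{lemma}\label{lem:vertical}
If $M$ is not symmetric, then $\g{s}_o\subset\g{m}_1$.
\end{lemma}

\begin{proof}
Otherwise the submodule $\g{s}_o$ contains $\g{m}_2$. Then $\g{h}\oplus\g{s}_o=\g{g}$ by Lemma~\ref{lem:basic}(ii) and~\eqref{eq:generate}, so $M$ is symmetric.
\end{proof}

The next result is the core of the proof.

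\begin{proposition}\label{prop:criterion}
Let $v\in\g{m}_1$, put $y=v-\frac12Pv$, and consider the condition
\begin{equation}\label{eq:star}
[y,\g{h}]=0\qquad\text{and}\qquad N_vz=[y,z]\quad\text{for all $z\in\g{m}_1$.}\tag{$*$}
\end{equation}
If \eqref{eq:star} holds, then $v\in\g{s}_o$. The converse is true whenever $\V$ is $\s{I}$--invariant.
\end{proposition}

\begin{proof}
Since $[\g{k},\g{m}_2]\subset\g{m}_2$ and $P=\Id$ on $\g{m}_2$, Equation~\eqref{eq:N} gives
\begin{equation}\label{eq:horizontal}
N_vu=[y,u]\qquad\text{for all $u\in\g{m}_2$.}
\end{equation}
So \eqref{eq:star} implies $N_v=\ad(y)|_{\g{m}}$, and $v\in\g{s}_o$ by Lemma~\ref{lem:basic}(iii).

Conversely, let $v\in\g{s}_o$ and let $\V$ be $\s{I}$--invariant. Then the tensor $A(X,Y)=[X^{\Hor},Y^{\Hor}]^{\V}$, which is twice the O'Neill tensor on horizontal vectors, is $\s{I}$--invariant too. The distribution $\Hor$ lifts to the left-invariant distribution $\g{h}\oplus\g{m}_2$ on $\s{G}$, so $A_o(u,w)=[u,w]_{\g{m}_1}$ for $u,w\in\g{m}_2$. By Lemma~\ref{lem:basic}(i), Equation~\eqref{eq:horizontal} and the Jacobi identity,
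\[
N_v\bigl([u,w]_{\g{m}_1}\bigr)=[[y,u],w]_{\g{m}_1}+[u,[y,w]]_{\g{m}_1}=[y,[u,w]]_{\g{m}_1}.
\]
In view of~\eqref{eq:generate}, this means that
\[
N_v(z_{\g{m}_1})=[y,z]_{\g{m}_1}\qquad\text{for all $z\in\g{k}$.}
\]
Taking $z\in\g{h}$ gives $[y,\g{h}]=0$, because $[y,\g{h}]\subset\g{m}_1$. Hence $\ad(y)$ preserves the orthogonal complement $\g{m}_1$ of $\g{h}$ in $\g{k}$, and taking $z\in\g{m}_1$ gives the rest of~\eqref{eq:star}.
\end{proof}

\begin{corollary}\label{cor:two}
Assume that $M$ is not symmetric and that $\g{m}_1$ is irreducible, so that $P=\lambda\Id$ on~$\g{m}_1$. Then $\g{s}=\V$ if $\dim\g{m}_1=1$, or if $\lambda=2$ and $[\g{m}_1,\g{m}_1]\subset\g{h}$. In all other cases $\g{s}=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:vertical}, $\g{s}$ is $0$ or $\V$, and in the second case $\V$ is $\s{I}$--invariant. Thus $\g{s}=\V$ if and only if \eqref{eq:star} holds for all $v\in\g{m}_1$. Here $y=(1-\frac\lambda2)v$, and $N_vz=\frac12[v,z]_{\g{m}}$ for $z\in\g{m}_1$ by~\eqref{eq:N}. If $\dim\g{m}_1=1$, all the brackets in~\eqref{eq:star} vanish. If $\dim\g{m}_1>1$, then $[\g{m}_1,\g{h}]\neq0$ by irreducibility. The first half of~\eqref{eq:star} then says that $\lambda=2$, and the second that $[\g{m}_1,\g{m}_1]\subset\g{h}$.
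\end{proof}

\section{The index of symmetry of homogeneous CROSSes}\label{sec:cross}

Throughout this section $M$ is non-symmetric, as in Theorem~A.

\begin{theorem}\label{th:two}
The index of symmetry of $\s{S}^{2n+1}_{\C,\tau}$, $n\ge2$, is $1$. That of $\s{S}^{15}_{\OO,\tau}$ is $7$ if $\tau=\frac12$ and $0$ otherwise. That of $\C\s{P}^{2n+1}_\tau$ is $0$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:two} to the first three rows of the table. The equation $\lambda=2$ means $\tau=\frac12$ in the second row. In the third it means $\tau=1$, which is the symmetric metric and is excluded.
\end{proof}

It remains to treat $M=\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}=\s{Sp}_{n+1}/\s{Sp}_n$. We allow $n=0$, in which case $\g{h}=\g{m}_2=0$. The subspace $\g{m}_1=\operatorname{Im}\HH$ is a subalgebra centralized by $\s{H}$. Since $\g{sp}_1$ has no two-dimensional subalgebra, Lemmas~\ref{lem:basic}(ii) and~\ref{lem:vertical} show that $\g{s}_o$ is $0$, a line in $\g{m}_1$, or $\g{m}_1$.

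From now on $\{i,j,k\}=\{1,2,3\}$. We may take as $e_1,e_2,e_3$ any orthonormal basis of $\operatorname{Im}\HH$ with $Pe_i=2\tau_ie_i$. Then $[e_i,e_j]=\pm2e_k$ and $\langle e_i,e_i\rangle=\tau_i$, and \eqref{eq:N} gives
\begin{equation}\label{eq:Nij}
N_{e_i}e_i=0,\qquad N_{e_i}e_j=\frac{\tau_j+\tau_k-\tau_i}{2\tau_k}\,[e_i,e_j].
\end{equation}

\begin{lemma}\label{lem:line}
Suppose that $\g{s}_o$ is a line. Then the basis can be chosen so that $\g{s}_o=\R e_i$ for some~$i$, and the following hold.
\begin{enumerate}[{\rm(i)}]
\item $(\tau_j-\tau_k)(\tau_j+\tau_k-\tau_i)=0$.
\item If $n\ge1$ and $(\tau_j,\tau_k)\ne(1,1)$, then $\V$ is $\s{I}$--invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a unit quaternion spanning $\g{s}_o$, and let $\xi$ be the $\s{G}$--invariant vector field with $\xi_o=v$. It spans $\g{s}$ and has constant length, so it is invariant under the connected group $\s{I}$. Lemma~\ref{lem:basic}(i) gives $N_vv=0$, that is, $[v,Pv]=0$. Hence $v$ is an eigenvector of $P$, and we may assume $v=e_i$.

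The tensors $S=\mathcal{L}_\xi g$ and $d\xi^\flat$ are $\s{I}$--invariant. The flow of $\xi$ is right translation by $\Exp(te_i)$, so the usual formulas for invariant tensors give, at $o$,
\[
S(z,w)=-\langle[e_i,z],w\rangle-\langle z,[e_i,w]\rangle,\qquad
d\xi^\flat(z,w)=-\langle e_i,[z,w]_{\g{m}}\rangle=-2\tau_i\langle Qz,w\rangle,
\]
where $Q=P^{-1}\ad(e_i)|_{\g{m}}$. The kernel of $S$ contains $\R e_i\oplus\g{m}_2$, and
\[
S(e_j,e_j)=S(e_k,e_k)=0,\qquad S(e_j,e_k)=\pm2(\tau_j-\tau_k).
\]
By Lemma~\ref{lem:basic}(i) we have $S(N_{e_i}e_j,e_j)=0$, which is (i) by~\eqref{eq:Nij}.

For (ii), suppose first that $\tau_j\neq\tau_k$. Then $\Hor=\xi^\perp\cap\ker S$. Suppose next that $\tau_j=\tau_k\ne1$. On $\g{m}_2=\HH^n$ the map $Q$ is right multiplication by $-e_i$, so $Q^2=-\Id$ there. On the other hand, $Qe_i=0$ and $Q^2=-\tau_j^{-2}\Id$ on $\spann\{e_j,e_k\}$. Hence $\Hor=\ker(Q^2+\Id)$, where $Q$ is viewed as the tensor field determined by $d\xi^\flat$. In both cases $\Hor$ is $\s{I}$--invariant, and so is $\V$.
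\end{proof}

\begin{theorem}\label{th:three}
Let $M=\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}$ with $n\ge1$. If two of the $\tau_i$ equal $1$, then $i_{\g{s}}(M)=1$. Otherwise $\g{s}_o$ is spanned by those $e_i$ for which
\begin{equation}\label{eq:final}
\tau_i=\tau_j+\tau_k=1\qquad\text{or}\qquad\tau_j=\tau_k=\tfrac12 .
\end{equation}
\end{theorem}

\begin{proof}
If two of the $\tau_i$ equal $1$, then $M$ is a sphere $\s{S}^{4n+3}_{\C,\tau}$ and Theorem~\ref{th:two} applies. Otherwise, by Lemma~\ref{lem:line}(ii), either $\g{s}=0$ or $\V$ is $\s{I}$--invariant. In both cases Proposition~\ref{prop:criterion} shows that $\g{s}_o$ is the set of solutions of~\eqref{eq:star}.

For $v=\sum v_ie_i$ we have $y=\sum(1-\tau_i)v_ie_i$, and $[y,\g{h}]=0$ holds automatically. By~\eqref{eq:Nij}, the $e_k$--component of the equation $N_ve_j=[y,e_j]$ is equivalent to
\[
v_i\bigl(\tau_j+\tau_k-\tau_i-2\tau_k(1-\tau_i)\bigr)=0,
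\]
and its $e_j$--component is trivial. Thus \eqref{eq:star} holds if and only if, whenever $v_i\ne0$,
\[
\tau_j+\tau_k-\tau_i=2\tau_j(1-\tau_i)=2\tau_k(1-\tau_i).
\]
If $\tau_i=1$, this says $\tau_j+\tau_k=1$. If $\tau_i\neq1$, it says $\tau_j=\tau_k$ and $\tau_i=2\tau_i\tau_j$. Together these give~\eqref{eq:final}.
\end{proof}

\begin{theorem}\label{th:S3}
The index of symmetry of $\s{S}^3_{\tau_1,\tau_2,\tau_3}$ is $1$ if $(\tau_j-\tau_k)(\tau_j+\tau_k-\tau_i)=0$ for some $i$, and $0$ otherwise.
\end{theorem}

\begin{proof}
As $M$ is not symmetric, $\dim\g{s}_o\le1$. If $\dim\g{s}_o=1$, the product vanishes for some $i$ by Lemma~\ref{lem:line}(i). Conversely, if it vanishes, then \eqref{eq:Nij} shows that $N_{e_i}$ is a multiple, possibly zero, of $\ad(e_i)$. Hence $e_i\in\g{s}_o$ by Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{th:S3} covers dimension three, including $\s{S}^3_{\C,\tau}$. Theorem~\ref{th:two} covers the remaining complex Hopf-Berger spheres, $\s{S}^{15}_{\OO,\tau}$ and $\C\s{P}^{2n+1}_\tau$. For $\s{S}^{4n+3}_{\tau_1,\tau_2,\tau_3}$ with $n\geq 1$, which includes $\s{S}^{4n+3}_{\HH,\tau}$, we count the indices $i$ satisfying~\eqref{eq:final}. The first alternative can hold only for $i=1$, and then \eqref{eq:final} fails for the other two indices. The second holds for all three indices if every $\tau_i$ equals $\frac12$, for one index if exactly two of them do, and for none otherwise. With Theorem~\ref{th:three}, this gives the stated values.
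\end{proof}

\begin{thebibliography}{9}

\bibitem{BOR}
J.~Berndt, C.~Olmos, S.~Reggiani,
\emph{Compact homogeneous Riemannian manifolds with low coindex of symmetry},
J. Eur. Math. Soc. \textbf{19} (2017), 221--254; arXiv:1312.6097.

\bibitem{CORV}
\'A.~Cidre-D\'iaz, C.~E.~Olmos, A.~Rodr\'iguez-V\'azquez,
\emph{The index of symmetry and homogeneous fibrations},
arXiv:2605.27585 (2026).

\bibitem{KN}
S.~Kobayashi, K.~Nomizu,
\emph{Foundations of Differential Geometry, Vol.~II},
Interscience, New York, 1969.

\bibitem{Kostant}
B.~Kostant,
\emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold},
Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

\bibitem{Nomizu}
K.~Nomizu,
\emph{Invariant affine connections on homogeneous spaces},
Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem{ORT}
C.~Olmos, S.~Reggiani, H.~Tamaru,
\emph{The index of symmetry of compact naturally reductive spaces},
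Math. Z. \textbf{277} (2014), 611--628; arXiv:1302.3184.

\bibitem{Podesta}
F.~Podest\`a,
\emph{The index of symmetry of a flag manifold},
Rev. Mat. Iberoam. \textbf{31} (2015), 1415--1422.

\bibitem{Ziller}
W.~Ziller,
\emph{Homogeneous Einstein metrics on spheres and projective spaces},
Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}
\end{document}
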